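\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\bz}{\boldsymbol{\zeta}}
\newcommand{\bx}{\boldsymbol{\xi}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Pairs of diagonal quadratic forms]{Pairs of diagonal quadratic forms:\\ beyond the exponent $7/2$}
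\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count integer zeros of the pairs of diagonal quadratic forms in $8$ variables studied by Browning and Munshi, replacing their error term $O(B^{4-1/160+\ve})$ by $O(B^{7/2-1/150+\ve})$. The result is unconditional, and is stronger than the Lindel\"of hypothesis would give in their argument. It yields a smoothed formula for fourfold linear correlations of sums of two squares with error exponent below $7/4$.
\end{abstract}

\maketitle

\section{Introduction}

Let $a_1,a_2,b_1,b_2,b_3$ be non-zero integers with $a_1b_2\neq a_2b_1$, and put
\begin{align*}
Q_1(\x)&=a_1(x_1^2+x_2^2)+a_2(x_3^2+x_4^2),\\
Q_2(\x)&=b_1(x_1^2+x_2^2)+b_2(x_3^2+x_4^2)+b_3(x_5^2+x_6^2).
\end{align*}
The equations $Q_1(\x)=x_7^2+x_8^2$ and $Q_2(\x)=0$ cut out a singular variety in $\PP^7$. Write $r(n)$ for the number of representations of $n$ as a sum of two squares. Given a smooth compactly supported weight $W:\RR^6\to\RR_{\geq 0}$, integer points on this variety are counted by
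$$
S(B)=\sum_{\substack{\x\in\ZZ^6,\ 2\nmid Q_1(\x)\\ Q_2(\x)=0}}r(Q_1(\x))\,W\Big(\frac{\x}{B}\Big).
$$

Having treated similar sums in more variables \cite{BM1}, Browning and Munshi \cite[Theorem 1.1]{BM2} proved that $S(B)=cB^4+O(B^{4-\delta})$ for $\delta<\frac1{160}$. They open $r$ as a sum over divisors $d\ll B$ and apply the circle method. This leaves about $B^3$ dual vectors, each carrying a quadratic character sum of length $B$. Square-root cancellation in every one of these sums, which is what the Lindel\"of hypothesis predicts, would lead only to $\delta<\frac12$. We pass this limit by finding cancellation between different dual vectors.

\begin{theorem}\label{t:main}
Suppose that $Q_1$ is positive on the support of $W$. Then there is a constant $c$ such that
$$
S(B)=cB^4+O(B^{4-\delta})\qquad\text{for every }\ \delta<\tfrac12+\tfrac1{150}.
$$
The implied constant depends on $Q_1,Q_2,W$ and $\delta$.
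\end{theorem}

Under the hypotheses of \cite[Theorem 1.1]{BM2}, the constant $c$ is necessarily the product of local densities found there. We know of no published improvement of that theorem. For other pairs of quadrics, the asymptotic formulae of Cook \cite{C} in the diagonal case, and of Li, Rydin Myerson and Vishe \cite{LMV} and Kim and Yeon \cite{KY} in the smooth case, need at least $9$ variables. Leung and Pandey \cite{LP} obtain a power saving for a different special pair in $8$ variables. One might hope that every $\delta<1$ is admissible in Theorem \ref{t:main}, but we do not prove this.

\medskip

Now let $L_1,\dots,L_4\in\ZZ[x,y]$ be pairwise non-proportional linear forms, each congruent to $x$ modulo $4$, and consider
$$
T_\omega(B)=\sum_{\substack{(x,y)\in\ZZ^2\\ 2\nmid x}}r(L_1(x,y))\cdots r(L_4(x,y))\,\omega\Big(\frac xB,\frac yB\Big).
$$
For sharp cut-offs, asymptotic formulae are due to Heath-Brown \cite{HB03}, to de la Bret\`eche and Browning \cite{BB}, and in much greater generality to Matthiesen \cite{Mat}. None of these saves a power of $B$. For smooth weights, \cite[Theorem 1.2]{BM2} saves $B^\delta$ for $\delta<\frac1{320}$.

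Let $\Delta_{i,j}$ be the determinant of $L_i$ and $L_j$, and assume, as in \cite{BM2}, that $\Delta_{1,2}=1$. Then $L_1,L_2$ are coordinates on $\ZZ^2$, and
$$
L_4=-\Delta_{2,4}L_1+\Delta_{1,4}L_2,\qquad \Delta_{2,3}L_1-\Delta_{1,3}L_2+L_3=0.
$$
Writing $L_1,L_2,L_3$ as sums of two squares gives $T_\omega(B)=S(B^{1/2})$ for suitable $Q_1,Q_2,W$. Theorem \ref{t:main} therefore has the following consequence.

\begin{theorem}\label{t:linear}
Suppose that $\Delta_{1,2}=1$, that $\omega\geq0$ is smooth and compactly supported, and that $L_4>0$ on its support. Then there is a constant $c$ such that
$$
T_\omega(B)=cB^2+O(B^{2-\delta})\qquad\text{for every }\ \delta<\tfrac14+\tfrac1{300}.
$$
\end{theorem}

The proof has two parts. As in \cite{BM1}, we use the divisor $d$ to lower the conductor of the equation $Q_2=0$. We first bound the resulting generating function in mean square, for each $d$. For this we view theta sums as functions on $\SL_2(\RR)$, as in Marklof \cite{Mar}, and use a spectral gap for $\PGL_2(\FF_p)$. This already gives every $\delta<\frac12$.

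The mean square bound also allows us to apply Jutila's circle method \cite{J} with factorable moduli, an idea of Munshi \cite{Mu}. The dual vectors correspond to quadratic polynomials, and the character sums depend essentially only on their discriminants. A small prime factor of the modulus lets us group together many polynomials of the same discriminant before applying Cauchy's inequality, in the spirit of the amplification method \cite{DFI}. What remains is a correlation of six theta series. We estimate it by differencing and Weil's bound; compare the work of Fouvry, Kowalski and Michel \cite{FKM} on Gowers norms of trace functions.

\section{Preliminaries}

We write $\x=(\x_1,\x_2,\x_3)$ with $\x_i\in\RR^2$, and $|\cdot|$ for the Euclidean norm. Put $a_3=0$ and
$$
\ell_i(t)=a_i+b_it,\qquad t_i=-\frac{a_i}{b_i},\qquad \Delta=6\,\Big|b_1b_2b_3\prod_{i<j}(a_ib_j-a_jb_i)\Big|\neq0.
$$
We denote the non-principal character modulo $4$ by $\chi$, the Ramanujan sum by $c_q(n)$, the circle $\RR/\ZZ$ by $\TT$, and averages by $\EE$. The small number $\ve>0$ may change from line to line. For odd $q$, $\m\in\ZZ^2$ and $s=(z,q)$, we have the Gauss sum
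\begin{equation}\label{eq:gauss}
\sum_{\kk\in(\ZZ/q\ZZ)^2}e_q(z|\kk|^2+\m\cdot\kk)=\chi(q/s)\,sq\,1_{s\mid\m}\,e_{q/s}\big(-\overline{4z/s}\,|\m/s|^2\big).
\end{equation}

For $Z\geq2$ and a reduced fraction $b/q$, put
$$
y_{b/q}(\alpha)=\frac{Z}{q^2+Z^2(q\alpha-b)^2},\qquad h_Z(\alpha)=\max_{b/q}y_{b/q}(\alpha).
$$
Thus $h_Z(\alpha)$ is the imaginary part of the point equivalent to $\alpha+i/Z$ in the standard fundamental domain. We have $\frac12\leq h_Z\leq Z$, and at most one fraction has $y_{b/q}(\alpha)>1$. If $h_Z(\alpha)\geq H$ then $\|q\alpha\|\leq(ZH)^{-1/2}$ for some $q\leq(Z/H)^{1/2}$. Hence
\begin{equation}\label{eq:meas}
\operatorname{meas}\{\alpha\in\TT:h_Z(\alpha)\geq H\}\ll H^{-1}.
\end{equation}

We use Jutila's approximation \cite{J} in the following form.

\begin{lemma}\label{l:jutila}
Let $1\leq Z\leq Q^2$, and let $\mathcal Q\subset[Q,4Q]$ be a set of integers with $L=\sum_{q\in\mathcal Q}\varphi(q)\gg Q^{2-\ve}$. Define a function on $\TT$ by
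$$
I(\alpha)=\frac ZL\sum_{q\in\mathcal Q}\ \sideset{}{^*}\sum_{b\bmod q}1_{[0,1/Z)}(\alpha-b/q).
$$
Then $I\ll Q^\ve$ and $\|1-I\|_2^2\ll ZQ^{-2+\ve}$.
\end{lemma}

\begin{proof}
The fractions are $\gg Q^{-2}$ apart, which gives the first bound. The mean of $I$ is $1$. Since $|c_q(k)|\leq(q,k)$, its $k$th Fourier coefficient is $O(|k|^\ve Q^{-1+\ve}\min\{1,Z/|k|\})$ for $k\neq0$. Now apply Parseval's identity.
\end{proof}

Fix a smooth function $w_0$ on $(0,\infty)$, vanishing on $[2,\infty)$, with $w_0(x)+w_0(1/x)=1$. For positive $n\equiv1\bmod4$, the symmetry $d\leftrightarrow n/d$ and the identity $1_{d\mid n}=d^{-1}\sum_{s\mid d}c_s(n)$ give
$$
r(n)=8\sum_{d\mid n}\chi(d)w_0\Big(\frac d{\sqrt n}\Big)=8\sum_{d\geq1}\frac{\chi(d)c_d(n)}dw^*\Big(\frac d{\sqrt n}\Big),
$$
where $w^*(x)=\sum_{j\geq1}\chi(j)j^{-1}w_0(jx)$. This function vanishes for $x\geq2$ and equals $L(1,\chi)+O(x)$. Moreover $(x\frac{\dd}{\dd x})^kw^*\ll_k1$. Put
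$$
\phi_d(\x)=\frac{c_d(Q_1(\x))}d\,1_{d\mid Q_2(\x)}\,1_{Q_1(\x)\equiv1\bmod4},\qquad
W_d(\x)=W(\x)\,w^*\Big(\frac d{B\sqrt{Q_1(\x)}}\Big).
$$
Then
$$
S(B)=8\sum_{d\ll B}\chi(d)\int_0^1G_d(\beta)\dd\beta,\qquad
G_d(\beta)=\sum_{\x\in\ZZ^6}\phi_d(\x)W_d\Big(\frac\x B\Big)e\Big(\frac{\beta Q_2(\x)}d\Big).
$$
Let $J(W)$ be the singular integral of $Q_2$, that is, the integral of $W$ against the Leray measure on $Q_2=0$. Let $d^*$ be the product of the primes $p\nmid\Delta$ with $p\,\|\,d$. The next result is proved in \S\ref{s:G}.

\begin{lemma}\label{l:G}
For odd $d\ll B$ we have $G_d=G_d^0+G_d^1$ on $[0,1)$, where
$$
\|G_d^1\|_2^2\ll \frac{B^{6+\ve}}{d^*},\qquad \|G_d^0\|_1\ll\frac{B^{4+\ve}}{d^2},\qquad
\int_0^1G_d^0=\mathfrak S_dJ(W_d)B^4+O\Big(\frac{B^{3+\ve}}{d^{3/2}}\Big).
$$
Here $\mathfrak S_d\ll d^{-2+\ve}$ is independent of $B$.
\end{lemma}

Our second estimate concerns the dual sum. For $\m\in\ZZ^6$ and $(d,\Delta)=1$, put
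$$
\lambda_\m(d)=\frac{\chi(d)}{d^3}\sum_{\substack{\kk\bmod d\\ d\mid Q_2(\kk)}}c_d(Q_1(\kk))e_d(\m\cdot\kk),\qquad
Q_2^*(\m)=b_1b_2b_3\sum_{i=1}^3\frac{|\m_i|^2}{b_i}.
$$
The function $\lambda_\m$ is multiplicative.

Let $Y$ be large, let $P=\lfloor Y^{3/76}\rfloor$, and let $Y^{1/3}\leq Q\leq Y$. Almost all intervals of length $P^{1/2}$ in $(P,2P]$ contain $\gg P^{1/2}/\log P$ primes from each odd class modulo $4$. (Any exponent above $\frac16$ is admissible here; see \cite{Kou}.) We may therefore fix a set $\mathcal P$ of $\gg P/\log P$ primes in $(P,2P]$, made up of pairs which are at most $P^{1/2}$ apart and lie in opposite classes. For real $\tau$ we then have
\begin{equation}\label{eq:balance}
\sum_{p\in\mathcal P}\chi(p)p^{i\tau}\ll|\tau|P^{1/2}.
\end{equation}
Let $\mathcal Q$ be the set of products $pr$, with $p\in\mathcal P$ and $r$ a prime in $(Q/P,2Q/P]$.

\begin{lemma}\label{l:M}
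Fix $U\in C_c^\infty(\RR)$ and $w\in C_c^\infty(0,\infty)$. Let $1\leq D_1\leq Y$ and $|\tau|,|\tau'|\leq Y^\ve$. For arbitrary $\bz_i\in\RR^2$ and $\xi_i\in\RR$, put
\begin{align*}
\mathcal M=\sum_{\m\in\ZZ^6}&\prod_{i=1}^3U\Big(\frac{|\m_i|^2}Y\Big)e(\bz_i\cdot\m_i+\xi_i|\m_i|^2)\\
&\times\sum_{q\in\mathcal Q}\frac{\chi(q)q^{i\tau'}c_q(Q_2^*(\m))}Q\sum_{(d,q\Delta)=1}\lambda_\m(d)d^{i\tau}w\Big(\frac d{D_1}\Big).
\end{align*}
Then $\mathcal M\ll Y^{3+\ve}(D_1^{1/2}P^{-1/2}+P^{11})$.
\end{lemma}

This is proved in \S\S\ref{s:M}--\ref{s:T}. The factor $P^{-1/2}$ is the gain over square-root cancellation in $d$.

We now deduce Theorem \ref{t:main} from these two lemmas. Put $\eta=\frac1{150}$. Since $J(W_d)=L(1,\chi)J(W)+O(d/B)$, there is a constant $c$ with
$$
8\sum_{d\ll B}\chi(d)\mathfrak S_dJ(W_d)B^4=cB^4+O(B^{3+\ve}).
$$
Write $d=d_0d_1$, with $d_0\mid\Delta^\infty$ and $(d_1,\Delta)=1$, and insert a smooth dyadic partition of unity $w(d/D)$. There are $O(B^\ve)$ pairs $(d_0,D)$. It therefore suffices to show, for each of them with $d_0$ odd, that
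\begin{equation}\label{eq:goal}
\sum_{(d_1,\Delta)=1}\chi(d)w\Big(\frac dD\Big)\Big(\int_0^1G_d-\mathfrak S_dJ(W_d)B^4\Big)\ll B^{7/2-\eta+\ve}.
\end{equation}
As $d_1/d^*$ is square-full, we have
\begin{equation}\label{eq:dstar}
\sum_{\substack{d_1\ll D/d_0\\ (d_1,\Delta)=1}}(d^*)^{-1/2}\ll B^\ve(D/d_0)^{1/2}.
\end{equation}
Hence Lemma \ref{l:G} gives \eqref{eq:goal} unless $D>B^{9/10}$ and $d_0\leq B^{2\eta}$, which we now assume. The terms involving $\mathfrak S_d$ then contribute $O(B^{4+\ve}/D)$, which is acceptable.

Choose
$$
K=B^{2\eta}/d_0,\qquad Z=B^2/D,\qquad Q=(KZ)^{1/2},\qquad Y=KDB^\ve,\qquad D_1=D/d_0.
$$
Let $I$ be the function in Lemma \ref{l:jutila} for the set $\mathcal Q$ above. Let $I_d$ be obtained from it by deleting the moduli with $(q,d)>1$, keeping $L$ unchanged. A proportion $O(B^\ve/P)$ of the moduli is deleted. Therefore $I_d\ll B^\ve$ and
$$
\|1-I_d\|_2\ll B^\ve(K^{-1/2}+P^{-1})\ll B^\ve K^{-1/2}.
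$$
By Lemma \ref{l:G} and \eqref{eq:dstar}, replacing $\int G_d$ by $\int G_dI_d$ in \eqref{eq:goal} costs
$$
\ll B^{4+\ve}D^{-1}+B^{3+\ve}(D/d_0)^{1/2}K^{-1/2}\ll B^{7/2-\eta+\ve}.
$$

Put $W_d'(\x)=W_d(\x)\int_0^1e(uDQ_2(\x)/d)\dd u$. Then
$$
\int_0^1G_dI_d=\frac1L\sum_{\substack{q\in\mathcal Q\\ (q,d)=1}}\sum_{\x\in\ZZ^6}\phi_d(\x)c_q(Q_2(\x))W_d'(\x/B).
$$
We apply Poisson summation modulo $4dq$. Each local factor is invariant under multiplication of $\x$ by units. By \eqref{eq:gauss}, the inner sum is therefore
$$
\frac{B^6}{(4dq)^6}\sum_{\m\in\ZZ^6}\widehat{W_d'}\Big(\frac{B\m}{4dq}\Big)\,\Omega(\m)\,\chi(d_1)d_1^2\lambda_\m(d_1)\,\chi(q)q^3c_q(Q_2^*(\m)),
$$
where $\Omega(\m)=\sum_{\kk\bmod4d_0}\phi_{d_0}(\kk)e_{4d_0}(\m\cdot\kk)$.

Expand $\phi_{d_0}$ in additive characters and use \eqref{eq:gauss} again. This writes $\Omega$ as a linear combination of functions $\prod_ie(\bz_i\cdot\m_i+\xi_i|\m_i|^2)$. The absolute values of the coefficients have sum
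$$
\ll d_0\ \sideset{}{^*}\sum_{u\bmod d_0}\ \sum_{v\bmod d_0}\prod_{i=1}^3(a_iu+b_iv,d_0)\ll d_0^{3+\ve},
$$
since any two of the three greatest common divisors have a bounded common factor.

The terms with $|\m|^2>Y$ are negligible, so we may insert factors $U(|\m_i|^2/Y)$ with $U=1$ on $[0,1]$. The remaining weight is a Schwartz function of $B\m/(DQ)$ and is uniformly smooth in $d/D$ and $q/Q$. Fourier and Mellin inversion separate these variables at bounded cost, with Mellin parameters $O(Y^\ve)$ up to a negligible error. Since $P^{23}\leq D_1$, Lemma \ref{l:M} bounds the total by
$$
\frac{B^{6+\ve}d_0}{Q^4D^4}\cdot\frac{Y^3D_1^{1/2}}{P^{1/2}}
\ll B^{2+\ve}D^{3/2}Kd_0^{1/2}(KD)^{-\theta}
\ll B^{7/2-\theta+2\eta(1-\theta)+\ve},
$$
where $\theta=\frac3{152}$. As $\theta-2\eta(1-\theta)=\eta$, this proves \eqref{eq:goal}. Theorem \ref{t:main} is thus reduced to Lemmas \ref{l:G} and \ref{l:M}.

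\section{Analysis of $G_d(\beta)$}\label{s:G}

In this section we prove Lemma \ref{l:G}. We put $Z=B^2/d$, so that $Z\gg d$.

Our constructions are linear in the weight, and our bounds involve finitely many of its derivatives. After a Fourier expansion we may thus assume that $W_d(\x)=w_1(\x_1)w_2(\x_2)w_3(\x_3)$. Similarly we may replace the condition modulo $4$ in $\phi_d$ by a factor $e(kQ_1(\x)/4)$. For $\x\in\ZZ^2$ and $z$ modulo $d$, put
$$
\phi_{i,z}(\x)=e\Big(\Big(\frac zd+\frac{ka_i}4\Big)|\x|^2\Big),\qquad
S_i(z)=\sum_{\x\in\ZZ^2}\phi_{i,z}(\x)e\Big(\frac{\beta b_i|\x|^2}d\Big)w_i\Big(\frac\x B\Big).
$$
Then
\begin{equation}\label{eq:GS}
G_d(\beta)=\frac1{d^2}\ \sideset{}{^*}\sum_{u\bmod d}\ \sum_{v\bmod d}\prod_{i=1}^3S_i(z_i),\qquad z_i=a_iu+b_iv.
\end{equation}

We recall the transformation law of theta series; see \cite[\S1]{Sh}, and \cite{Ge} for finite fields. Write $n(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ and $a(y)=\operatorname{diag}(y^{1/2},y^{-1/2})$. Let $\pi_i$ be the Weil representation of $\SL_2(\RR)$ attached to $b_i|\x|^2$, so that
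$$
\pi_i(n(x)a(y))w(\x)=y^{1/2}e(xb_i|\x|^2)w(y^{1/2}\x).
$$
For any $g\in\SL_2(\RR)$, let $y(g)$ be its Iwasawa $y$-coordinate. With $y=y(g)$ we have
\begin{equation}\label{eq:decay}
\pi_i(g)w_i(\x)\ll_Ay^{1/2}(1+y|\x|^2)^{-A}.
\end{equation}
The lattice $2d\ZZ^2$, with the form $F_i(\x)=b_i|\x|^2/d$, has discriminant group $\mathcal D_i=(4b_i)^{-1}\ZZ^2/2d\ZZ^2$. For a function $\phi$ on $\mathcal D_i$, put
$$
\theta_i(g;\phi)=\sum_{\m\in(4b_i)^{-1}\ZZ^2}\phi(\m)\,(\pi_i(g)w_i)(\m/\sqrt d).
$$
Then $\theta_i(\gamma g;\phi)=\theta_i(g;\phi^\gamma)$ for $\gamma\in\SL_2(\ZZ)$, where $\phi\mapsto\phi^\gamma$ is the finite Weil representation. This right action is unitary and commutes with the isometries of $\mathcal D_i$. It factors through $\SL_2(\ZZ/N\ZZ)$, where $N=16|b_1b_2b_3|d$, and it is a tensor product over primes. For $\gamma\in\Gamma_0(N)$ one has
\begin{equation}\label{eq:Gamma0}
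\phi^\gamma(\m)=\pm e(\gamma_{12}\gamma_{22}F_i(\m))\,\phi(\gamma_{22}\m),
\end{equation}
with a sign independent of $\phi$ and $\m$.

Extending $\phi_{i,z}$ by zero to $\mathcal D_i$, we have $S_i(z)=Z^{1/2}\theta_i(n(\beta)a(1/Z);\phi_{i,z})$. For $s\mid d^*$, let $\theta_i^{(s)}$ be the part of $\theta_i$ in which $\m\neq\0$ and $s$ divides $|4b_i\m|^2$.

\begin{lemma}\label{l:L2}
Uniformly for $\gamma\in\SL_2(\ZZ)$ and $y(g)\gg1$, we have
$$
\EE_{z\bmod d}\,|\theta_i^{(s)}(g;\phi_{i,z}^\gamma)|^2\ll d^{1+\ve}/s.
$$
\end{lemma}

\begin{proof}
Write $\theta_i^{(s)}(g;\phi)=\sum_{\kk\in\mathcal D_i}\phi(\kk)u(\kk)$. For each $p\mid d$, the group $\mathrm{SO}_2(\ZZ_p)$ acts on the $p$-part of $\mathcal D_i$. It fixes $\phi_{i,z}$, and hence $\phi_{i,z}^\gamma$. We may therefore replace $u$ by its average $u_0$ under these groups.

By unitarity the sum equals $\sum\phi_{i,z}(\kk)u_1(\kk)$, where $u_1$ is independent of $z$ and has the same $\ell^2$ norm as $u_0$. A congruence $|\kk|^2\equiv t\bmod d$ has $O(d^{1+\ve})$ solutions. Orthogonality in $z$ and Cauchy's inequality thus bound the average by $O(d^{1+\ve}\|u_0\|^2)$.

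Put $\n=4b_i\m$ and $y=y(g)$. The orbit of $\m$ has $\gg d^{1-\ve}/(\n,d)$ elements, and $|\n|^2$ is constant modulo $d$ on it. By \eqref{eq:decay}, the sum of $|u|$ over any orbit is $O(y^{1/2}d^\ve)$. It follows that
$$
\|u_0\|^2\ll\frac y{d^{1-\ve}}\sum_{\substack{\n\neq\0\\ s\mid|\n|^2}}\frac{(\n,d)}{(1+y|\n|^2/d)^2}\ll d^\ve\sum_{e\mid d}\frac e{[s,e^2]}\ll\frac{d^\ve}s,
$$
because $s$ is square-free.
\end{proof}

For $\beta\in[0,1)$, write $n(\beta)a(1/Z)=\gamma_\beta g_\beta$, with $\gamma_\beta\in\SL_2(\ZZ)$ and $g_\beta$ lying over the standard fundamental domain. Put $b/q=\gamma_\beta\infty$ and $y=y(g_\beta)=y_{b/q}(\beta)=h_Z(\beta)$. We split
$$
S_i(z)=Z^{1/2}\theta_i(g_\beta;\phi_{i,z}^{\gamma_\beta})=S_i^0(z)+S_i^1(z),
$$
where $S_i^0$ is the term $\m=\0$. Lemma \ref{l:L2} gives $\EE_z|S_i^1(z)|^2\ll B^{2+\ve}$. By \eqref{eq:decay}, $S_i^1$ is negligible unless $y\leq B^\ve d$.

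Term by term, the transformation law is Poisson summation at the fraction $b/q$. So $S_i^0(z)$ is the mean value of $\phi_{i,z}(\x)e(bF_i(\x)/q)$ on $\ZZ^2$, multiplied by $B^2\int w_i(\x)e(Z(\beta-b/q)b_i|\x|^2)\dd\x$. With $e_i=(qz_i+b_ib,d)$, the usual bounds for Gauss sums and integrals give
$$
S_i^0(z_i)\ll\frac{e_i}{dq}\cdot\frac{B^2}{1+Z|\beta-b/q|}\ll e_iB(y/d)^{1/2}.
$$

We have $qz_i+b_ib=a_i(qu)+b_i(qv+b)$ and $(qu,qv+b,d)=1$. Hence $(e_i,e_j)\ll1$ for $i\neq j$, and also $(e_i,q)\ll1$. If $z_3,e_1,e_2$ are given, then $(u,v)$ is determined modulo a divisor of $d$ of size $\gg e_1e_2$. There are thus $O(d/(e_1e_2))$ possibilities for $(u,v)$, and so
\begin{equation}\label{eq:gcd}
\sum_{(u,v):\ z_3=z}e_1e_2\ll d^{1+\ve},\qquad\sum_{(u,v)}e_1e_2e_3\ll d^{2+\ve}.
\end{equation}
The same holds with the indices permuted.

Expand the product in \eqref{eq:GS}. By \eqref{eq:gcd} and Cauchy's inequality, the terms with exactly one or two factors $S_i^0$ are $O(B^{3+\ve}(y/d)^{1/2})$; in the second case we use $y\leq B^\ve d$. By \eqref{eq:meas} their mean square is $O(B^{6+\ve}/d)$.

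We define $G_d^0$ to be the term with three factors $S_i^0$. It equals
$$
G_{b/q}(\beta)=B^6\,\mathfrak s(b/q)\int W_d(\x)e\big(Z(\beta-b/q)Q_2(\x)\big)\dd\x,
$$
where $\mathfrak s(b/q)$ is the mean value of $\phi_d(\x)e(bQ_2(\x)/(dq))$. For every reduced fraction, the estimates above give
$$
\mathfrak s(b/q)\ll d^\ve(dq)^{-3},\qquad G_{b/q}\ll B^{3+\ve}(y_{b/q}/d)^{3/2}.
$$
The bound for $\|G_d^0\|_1$ follows from \eqref{eq:meas}. The sum of $\int_0^1G_{b/q}$ over all rationals is $\mathfrak S_dJ(W_d)B^4$, where $\mathfrak S_d=d\sum_{b/q\bmod1}\mathfrak s(b/q)\ll d^{-2+\ve}$. The fractions other than $\gamma_\beta\infty$ have $y_{b/q}(\beta)\leq1$, and
$$
\sum_{b/q\bmod1}\int_{y_{b/q}\leq1}y_{b/q}^{3/2}\dd\beta\ll\sum_{q\leq\sqrt Z}Z^{-1/2}+\sum_{q>\sqrt Z}Z^{1/2}q^{-2}\ll1.
$$
This proves the formula for $\int G_d^0$.

The remaining term in \eqref{eq:GS} is $Z^{3/2}\Xi(\gamma_\beta,g_\beta)$, where
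$$
\Xi(\gamma,g)=\frac1{d^2}\ \sideset{}{^*}\sum_{u\bmod d}\ \sum_{v\bmod d}\prod_{i=1}^3\theta_i^{(1)}(g;\phi_{i,z_i}^\gamma).
$$
The function $\phi_d$ is invariant under multiplication by units, and $Q_2/d$ is integral on its support. By \eqref{eq:Gamma0}, $|\Xi(\gamma,g)|$ therefore depends on $\gamma$ only through the coset $\Gamma_0(N)\gamma$. To average over these cosets we need a spectral gap.

\begin{lemma}\label{l:gap}
Let $p\nmid\Delta$, and let $\mathcal O\subset\PP^1(\FF_p)^4$ be the $\PGL_2(\FF_p)$-orbit of $(t_1,t_2,t_3,\infty)$. Define an operator on $L^2(\PP^1(\FF_p)^2)$ by
$$
\mathcal K_pF(x_3,x_4)=\frac{p+1}{p^2}\sum_{(x_1,x_2):\ (x_1,x_2,x_3,x_4)\in\mathcal O}F(x_1,x_2).
$$
Let $\mathcal E_p$ be the projection onto the constants. Then $\|\mathcal K_p-\mathcal E_p\|\ll p^{-1/2}$.
\end{lemma}

We postpone the proof to the end of the section, and use the lemma to show that
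\begin{equation}\label{eq:cosets}
\EE_{\gamma\in\Gamma_0(N)\backslash\SL_2(\ZZ)}|\Xi(\gamma,g)|^2\ll d^{3+\ve}/d^*\qquad(y(g)\gg1).
\end{equation}

Let $p\mid d^*$. The $p$-part of $\mathcal D_i$ is $\FF_p^2$, and the constant function $1$ on it is fixed by the lower triangular subgroup of $\SL_2(\FF_p)$. Its translates therefore form a family $\psi_x$, indexed by top rows $x\in\PP^1(\FF_p)$, with $\psi_x^\gamma=\psi_{x\gamma}$. Explicitly, $\psi_x=e(xF_i)$ for $x\in\FF_p$, while $\psi_\infty$ is supported at the origin. In particular $\sum_x\psi_x$ is supported on the isotropic vectors.

The $p$-component of $\phi_{i,z_i}$ is $\psi_{v-ut_i}$. Hence the $p$-components of the three functions $\phi_{i,z_i}^\gamma$ are $\psi_{x_1},\psi_{x_2},\psi_{x_3}$, where, as $(u,v)$ varies modulo $p$, the indices run once over the triples with $(x_1,x_2,x_3,\infty\gamma)\in\mathcal O$. Here $\infty\gamma$ is the bottom row of $\gamma$.

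Put $X=\PP^1(\ZZ/d^*\ZZ)$, with the uniform probability measure, and $d'=d/d^*$. The cosets in \eqref{eq:cosets} are indexed by $\PP^1(\ZZ/(N/d^*)\ZZ)\times X$. Fix the first coordinate, and choose representatives $\gamma$ that are congruent modulo $N/d^*$. Let $x_4\in X$ denote the second coordinate. For $z$ modulo $d'$ and $x\in X$, put
$$
V_{i,z}^{(s)}(x)=\theta_i^{(s)}(g;\phi'\otimes\psi_x),
$$
where $\phi'$ is the component of $\phi_{i,z}^\gamma$ away from $d^*$. Averaging Lemma \ref{l:L2} over $\gamma$ modulo $d^*$ gives
\begin{equation}\label{eq:V}
\EE_{z\bmod d'}\|V_{i,z}^{(s)}\|^2\ll d^{1+\ve}/s.
\end{equation}
With $\mathcal K=\bigotimes_{p\mid d^*}\mathcal K_p$, we have
$$
\Xi(\gamma,g)=\frac1{d'^2}\ \sideset{}{^*}\sum_{u\bmod d'}\ \sum_{v\bmod d'}\EE_{x_3\in X}\,V_{3,z_3}^{(1)}(x_3)\,\mathcal K\big(V_{1,z_1}^{(1)}\otimes V_{2,z_2}^{(1)}\big)(x_3,x_4).
$$

Expand $\mathcal K$ as a sum over $s\mid d^*$, taking $\mathcal E_p$ for $p\mid s$ and $\mathcal K_p-\mathcal E_p$ otherwise. The term indexed by $s$ has norm $O(d^\ve(s/d^*)^{1/2})$, and its output is independent of $x_3$ modulo $s$. We may thus average $V_{3,z_3}^{(1)}$ over $x_3$ modulo $s$. By the support of $\sum_x\psi_x$, this allows us to replace it by $V_{3,z_3}^{(s)}$. The norm of $\Xi$, as a function of $x_4$, is therefore
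$$
\ll d^\ve\sum_{s\mid d^*}(s/d^*)^{1/2}\,\EE_{u,v\bmod d'}\|V_{1,z_1}^{(1)}\|\,\|V_{2,z_2}^{(1)}\|\,\|V_{3,z_3}^{(s)}\|.
$$
The map $(u,v)\mapsto(z_1,z_2)$ has fibres of size $O(1)$, and $(u,v)\mapsto z_3$ has fibres of size $O(d')$. Cauchy's inequality and \eqref{eq:V} now give \eqref{eq:cosets}.

It remains to pass from \eqref{eq:cosets} to the integral over $\beta$. Fix a compact neighbourhood $\mathcal U$ of the identity in $\SL_2(\RR)$. By Sobolev's inequality, $|\Xi(\gamma,g_\beta)|^2$ is bounded by a finite sum of integrals $\int_{g_\beta\mathcal U}|\Xi(\gamma,g)|^2\dd g$, with the $w_i$ replaced by Lie derivatives of them. The estimate \eqref{eq:cosets} applies to these weights too.

Integrate over $\beta$. The elements $g$ that occur have $y(g)\gg1$ and lie in a set of Haar measure $O(\log Z)$. A given pair $(\gamma,g)$ arises only if $\gamma g\in n(\beta)a(1/Z)\mathcal U$, which confines $\beta$ to a set of measure $O(1/Z)$.

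For given $g$, the same condition gives $y(\gamma g)\gg1/Z$. This places the bottom row of $\gamma$ in an ellipse of area $O(Z)$ centred at the origin, and each bottom row comes from $O(1)$ admissible matrices. Within one coset of $\Gamma_0(N)$, the bottom rows are primitive vectors in a lattice of index $N$. So each coset contributes $O(1+Z/N)=O(Z/d)$ matrices. There are $O(d^{1+\ve})$ cosets, whence
$$
Z^3\int_0^1|\Xi(\gamma_\beta,g_\beta)|^2\dd\beta\ll B^\ve Z^3\cdot\frac1Z\cdot\frac Zd\cdot d\cdot\frac{d^3}{d^*}=\frac{B^{6+\ve}}{d^*}.
$$
This completes the proof of Lemma \ref{l:G}.

\begin{proof}[Proof of Lemma \ref{l:gap}]
The diagonal of $\PP^1(\FF_p)^2$ has measure $1/(p+1)$, so it suffices to work with pairs of distinct points. These form the quotient of $\PGL_2(\FF_p)$ by the diagonal torus $T$. On this space $\mathcal K_p$ is $1-p^{-2}$ times the average over a double coset $Tg_0T$. Here $g_0=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ has no zero entry, because the four points are distinct. We must show that the compression of $\pi(g_0)$ to the $T$-fixed vectors has norm $O(p^{-1/2})$, for each non-trivial irreducible representation $\pi$.

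The quadratic character has no $T$-fixed vector. In the Steinberg representation, the fixed space is spanned by the almost orthonormal functions $1_{\{0\}}-\frac1{p+1}$ and $1_{\{\infty\}}-\frac1{p+1}$ in $\ell^2(\PP^1(\FF_p))$. The matrix coefficients of $g_0$ between them equal $-\frac1{p+1}$.

For every other $\pi$ the fixed space is a line, and the norm is $|\EE_{t\in T}\operatorname{tr}\pi(g_0t)|$. The resulting sums are well known (see \cite{Kab}), and we recall their evaluation. Let $\zeta$ be the ratio of the eigenvalues of $g_0\operatorname{diag}(t,1)$, and put $s=\zeta+2+\zeta^{-1}$. Then
$$
s=\frac{(at+d)^2}{t\det g_0}.
$$
A given $s$ arises from $1+\big(\frac{s(s-s_0)}p\big)$ values of $t$, where $s_0=4ad/\det g_0\notin\{0,4\}$. The character table of $\PGL_2(\FF_p)$ thus gives
$$
\sum_{t\in T}\operatorname{tr}\pi(g_0t)=\pm\sum_\zeta\nu(\zeta)\Big(\frac{s(s-s_0)}p\Big)+O(1).
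$$
Here $\zeta$ runs over $\FF_p^\times$ or over the norm one subgroup of $\FF_{p^2}^\times$, and $\nu$ is a non-trivial character of that group. For $\zeta\neq-1$, the symbol $(\frac sp)$ is the quadratic character of the group evaluated at $\zeta$. We are left with
$$
\sum_\zeta\nu'(\zeta)\Big(\frac{\zeta+\zeta^{-1}+\mu}p\Big),
$$
where $\nu'$ is a character and $\mu=2-s_0\neq\pm2$. This is $O(p^{1/2})$, by Weil's bound in the split case and by Katz \cite{Katz} in the non-split case.
\end{proof}

\section{Analysis of $\mathcal M$}\label{s:M}

In this section we reduce Lemma \ref{l:M} to Lemma \ref{l:T} below. To $\m\in\ZZ^6$ we attach the integers $n_i=|\m_i|^2$ and the polynomial
\begin{equation}\label{eq:f}
f(t)=f_2t^2+f_1t+f_0=\Pi(t)\sum_{i=1}^3\frac{n_i}{\ell_i(t)},\qquad\Pi=\ell_1\ell_2\ell_3.
\end{equation}
Then $f_2=Q_2^*(\m)$ and $f(t_i)=\kappa_in_i$, where $\kappa_i$ is a fixed unit of $\ZZ[1/\Delta]$. Let $\fd=\fd(f)$ be the discriminant $f_1^2-4f_2f_0$. Let $\sigma(\fd)^2$ be the largest square dividing $\fd$, with $\sigma(0)=0$.

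The polynomials occurring in $\mathcal M$ have coefficients $O(Y)$, and each arises from $O(Y^\ve)$ vectors $\m$. By the divisor bound, $O(Y^{1+\ve})$ of them have any given discriminant.

Write $\rho_f(p^n)$ for the number of roots of $f$ modulo $p^n$, where $p$ is odd. For any $f\in\ZZ_p[t]$ of degree at most $2$, it is computed as follows. The content of $f$ has valuation
$$
v=\min\{v_p(f_2),v_p(f_0),\lfloor v_p(\fd)/2\rfloor\}.
$$
If $v\geq n$ then $\rho_f(p^n)=p^n$. If $v_p(f_2)=v<n$, then $\rho_f(p^n)$ is $p^v$ times the number of square roots of $\fd/p^{2v}$ modulo $p^{n-v}$. In the remaining case it is $p^v$ if $v_p(\fd)=2v$, and $0$ otherwise. In particular $\rho_f(p^n)$ depends only on $(f_2,p^n)$, $(f_0,p^n)$ and $\fd$ modulo $p^{2n}$. It is at most $2p^{v_p(\sigma(\fd))}$, and it is at most $p^v$ when $f_2=0$.

\begin{lemma}\label{l:local}
Let $p\nmid\Delta$ and $k\geq1$, and identify $\ZZ^2$ with $\ZZ[i]$.
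\begin{enumerate}
\item We have $\lambda_\m(p^k)\ll k\min\{p^k,\max_{n\geq0}\rho_f(p^n)\}$.
\item If $p\nmid n_1n_2n_3$ then $\lambda_\m(p)=\rho_f(p)-1+3/p$. If also $p\nmid\fd$, then $\lambda_\m(p^k)=0$ for $k\geq2$.
\item The value of $\lambda_\m(p^k)$ depends only on $\fd$ modulo $p^{2k}$, on $(f_2,p^{2k})$, and on the three ideals $(\m_i,p^{2k})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expand the conditions on $Q_1$ and $Q_2$ in additive characters, with frequencies $u$ and $ut$, where $p\nmid u$. Apply \eqref{eq:gauss} and sum over $u$. At most one of the $\ell_i(t)$ is divisible by $p$; call its index $i(t)$. We obtain
$$
\lambda_\m(p^k)=\sum_{j=0}^k\chi(p^j)p^j\mu_j\int_{\{t\in\ZZ_p:\ v_p(\Pi(t))=j\}}1_{p^j\mid\m_{i(t)}}\,c_{p^k}\Big(\frac{f(t)}{\Pi(t)}\Big)\dd t.
$$
The indicator is omitted for $j=0$. We have $\mu_j=1$ for $j<k$. The factor $\mu_k=(1-1/p)^{-1}$ accounts for representing the classes with $p^k\mid\Pi(t)$ by points of valuation exactly $k$. On the domain of integration,
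$$
c_{p^k}(f(t)/\Pi(t))=p^k1_{p^{k+j}\mid f(t)}-p^{k-1}1_{p^{k+j-1}\mid f(t)}.
$$
So the $j$th term is $O(\rho_f(p^{k+j})+\rho_f(p^{k+j-1}))$, and it is trivially $O(p^k)$. This proves (1).

In (2) only $j=0$ occurs, and no root of $f$ modulo $p$ is a root of $\Pi$. The claims follow, by Hensel's lemma when $k\geq2$.

For (3), note that the formula is a linear combination of the measures of the sets
$$
\{t\in t_i+p^s\ZZ_p:\ p^n\mid f(t)\},\qquad s\geq0,\quad n\leq\min\{2k,k+s\}.
$$
The coefficients depend only on which of $p,\dots,p^k$ divide each $\m_i$. The polynomial $f(t_i+p^st)$ has leading coefficient $p^{2s}f_2$, constant term $\kappa_in_i$ and discriminant $p^{2s}\fd$. Now apply the description of $\rho_f$ above.
\end{proof}

In particular $\lambda_\m(d)\ll d^\ve(d,\sigma(\fd))$. We also note that $Q^{-1}\sum_q|c_q(f_2)|$ is $O(Y^\ve)$ if $f_2\neq0$, and $O(Y)$ in any case.

We first show that the terms of $\mathcal M$ with $\fd$ a square contribute $O(Y^{3+\ve})$. They include all terms with $f_2n_1n_2n_3=0$. Suppose that $f_2\neq0$. There are $O(Y^{2+\ve})$ polynomials with $\fd$ a non-zero square, and for each the sum over $d$ is $O(Y^{1+\ve})$. There are $O(Y^{1+\ve})$ with $\fd=0$, and for each it is $O(Y^{2+\ve})$.

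Suppose next that $f_2=0$. Then $\lambda_\m(d)\ll d^\ve(d,f_1,f_0)$. If $f_1n_1n_2n_3\neq0$, then for primes not dividing this product we have $\lambda_\m(p)=3/p$ and $\lambda_\m(p^k)=0$ for $k\geq2$. The sum over $d$ is then $O(Y^\ve(f_1,f_0))$. It is $O(Y^{1+\ve})$ for the other $O(Y)$ non-zero polynomials, and $O(Y^{2+\ve})$ for $f=0$. Summing over $f$ gives $O(Y^{2+\ve})$, which is sufficient.

From now on $\fd$ is not a square. Define a multiplicative function $H_\m$, supported on integers coprime to $\Delta$, by
$$
\lambda_\m(d)1_{(d,q)=1}=\sum_{lk=d}H_\m(l)\mu^2(k)\Big(\frac\fd k\Big)\qquad\text{for }(d,\Delta)=1.
$$
The sum over $d$ in $\mathcal M$ becomes $\sum_lH_\m(l)l^{i\tau}\Phi_l(\fd)$, where
$$
\Phi_l(\fd)=\sum_{(k,\Delta)=1}\mu^2(k)\Big(\frac\fd k\Big)k^{i\tau}w\Big(\frac{kl}{D_1}\Big).
$$
Lemma \ref{l:local} gives
\begin{equation}\label{eq:H}
H_\m(l)\ll l^\ve(l,\sigma(\fd)),\qquad H_\m(p)=\frac3p-1_{p\mid f_2}\quad\text{for }p\nmid q\Delta n_1n_2n_3.
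\end{equation}
It also gives $|H_\m(p^k)|\leq3/p$ for all $k\geq1$ when $p\nmid q\fd f_2n_1n_2n_3$. Rankin's trick then yields $\sum_{l\ll Y}|H_\m(l)|\ll Y^\ve\sigma(\fd)$.

Let $\chi_\fd$ be the primitive character of $\mathbb Q(\sqrt\fd)$. The Dirichlet series attached to $\Phi_l$ is $L(s,\chi_\fd)/\zeta(2s)$, apart from Euler factors at primes dividing $\fd\Delta$. Mellin inversion gives $\Phi_l(\fd)\ll Y^\ve(D_1/l)^{1/2}\mathcal L(\fd)$, where
$$
\mathcal L(\fd)=1+\int_\RR\frac{|L(\frac12+\ve+it-i\tau,\chi_\fd)|}{1+t^{10}}\dd t.
$$
Heath-Brown \cite[Theorem 2]{HB95} has shown that $\sum|L(s,\chi')|^4\ll(X|s|)^{1+\ve}$ for fixed $\Re s\in[\frac12,1]$, the sum being over primitive quadratic characters of conductor at most $X$. It follows that
\begin{equation}\label{eq:moment}
\sum_{\substack{\fd\ll Y^2,\ \fd\neq\square\\ s^2\mid\fd}}\mathcal L(\fd)^2\ll Y^{2+\ve}s^{-2}\qquad(s\geq1).
\end{equation}
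Hence $\sum_\m\sigma(\fd)\mathcal L(\fd)\ll Y^{3+\ve}$. The terms with $l>P$ therefore contribute $O(Y^{3+\ve}D_1^{1/2}P^{-1/2})$ to $\mathcal M$.

For $l\leq P$ the coefficient $H_\m(l)$ is independent of $q$. The sum over $q$ is then
$$
\frac{R(f_2)}P\sum_{p\in\mathcal P}\chi(p)p^{i\tau'}\big(p1_{p\mid f_2}-1\big),\qquad R(a)=\frac PQ\sum_r\chi(r)r^{i\tau'}c_r(a).
$$
Here $R(a)\ll Y^\ve$ for $a\neq0$, and $R(pa)=R(a)$ for $p\in\mathcal P$. By \eqref{eq:balance}, the term $-1$ also contributes $O(Y^{3+\ve}D_1^{1/2}P^{-1/2})$. We are left with the terms in which $p\mid f_2$.

We isolate the estimate needed for these. Let $j_1,j_2,j_3$ be positive integers with no prime factor exceeding $P$. Put $j=j_1j_2j_3$ and $Y_i=Y/j_i$, and let
$$
A_i(n)=U(n/Y_i)\sum_{\m\in\ZZ^2,\ |\m|^2=n}e(\bz_i\cdot\m).
$$
For $\n\in\ZZ^3$, let $f=f_\n$ be the polynomial \eqref{eq:f} with $j_in_i$ in place of $n_i$. Let $F(\fd,a)$ be any function on $\ZZ^2$ that vanishes when $\fd$ is a square. For $z_p\ll1$ and $\bx\in\RR^3$, put
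$$
\mathcal T=\sum_{p\in\mathcal P}z_p\sum_{\n:\ p\mid f_2}F\big(\fd(f),f_2/p\big)\,e(\bx\cdot\n)\prod_{i=1}^3A_i(n_i).
$$

Let $C_1$ be a large constant, and let $C_2$ be large in terms of $C_1$. Let $\mathcal B$ be the set of integer polynomials $g(x)=g_2x^2+g_1x+g_0$ with $|g_i|\leq C_1YP^{1-i}$. We measure $F$ by the quantities
$$
\|F\|^2=\sum_{g\in\mathcal B}|F(\fd(g),g_2)|^2
$$
and
$$
\mathcal N(F)=\sum_{p\in\mathcal P}\ \sum_{|a|\leq C_1Y/P}\ \sup_{\alpha,\beta}\Big|\sum_{|b|,|c|\leq C_2Y}F(b^2-4pac,a)e(\alpha b+\beta c)\Big|.
$$

\begin{lemma}\label{l:T}
Uniformly in $\bz_i$ and $\bx$, we have
$$
\mathcal T\ll Y^\ve\Big(\frac{Y^{3/2}\|F\|}{(P\min\{j,P\})^{1/2}}+P^{13/2}\mathcal N(F)\Big).
$$
\end{lemma}

Granting this until \S\ref{s:T}, we finish the proof of Lemma \ref{l:M}. Fix $l\leq P$, and split the sum over $\m$ according to the ideals $(\m_i,l^2)$. There are $O(Y^\ve)$ cases. In each case Lemma \ref{l:local}(3) shows that
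$$
H_\m(l)=H(\fd,f_2/p),
$$
where $H(\fd,a)$ depends only on $\fd$ modulo $l^2$ and on $(a,l^2)$. We set $H=0$ for data that do not occur.

Let $l'$ be the product of the primes dividing $l^*$ that are coprime to all three ideals. By \eqref{eq:H},
$$
H(\fd,a)\ll Y^\ve(l,\sigma(\fd))\frac{(l',a)}{l'}.
$$
We detect the values of the ideals by M\"obius inversion in $\ZZ[i]$. This gives $O(Y^\ve)$ sums, in each of which $\m_i$ runs over a principal ideal, of norm $j_i$ say. On dividing $\m_i$ by a generator, we obtain sums $\mathcal T$ with $\min\{j,P\}\geq l^*/l'$ and
$$
F(\fd,a)=H(\fd,a)\Phi_l(\fd)R(a)1_{\fd\neq\square}.
$$

Let $s\mid l'$ and $\fd\neq\square$. Then $O(Y^{1+\ve}/s)$ polynomials $g\in\mathcal B$ have $\fd(g)=\fd$ and $s\mid g_2$. Indeed $g_1^2\equiv\fd\bmod s$, and $g_1$ determines the non-zero product $g_2g_0$. Together with \eqref{eq:moment}, this gives
$$
\|F\|^2\ll\frac{Y^{1+\ve}}{l'}\cdot\frac{D_1}l\sum_{\fd\ll Y^2,\ \fd\neq\square}(l,\sigma(\fd))^2\mathcal L(\fd)^2\ll\frac{Y^{3+\ve}D_1}{ll'}.
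$$

In $\mathcal N(F)$ only $a\neq0$ contributes. For these terms we may drop the condition $\fd\neq\square$ at a total cost $O(Y^{3+\ve})$. As a function of $(b,c)$, the factor $H$ has period $l^2$ and size $O(lY^\ve)$. Its Fourier coefficients thus have $\ell^1$ norm $O(l^3Y^\ve)$. For odd square-free $k$, two applications of the Gauss sum bound at each prime give
$$
\Big|\sum_{b,c\bmod k}\Big(\frac{b^2-4pac}k\Big)e_k(ub+vc)\Big|\leq k\,(pa,k).
$$
By completion, the corresponding sum over $|b|,|c|\leq C_2Y$ is $O(Y^{2+\ve}(pa,k)/k)$ for $k\ll Y$, with any linear phase. Summing over $k$, $a$ and $p$, we find that $\mathcal N(F)\ll l^3Y^{3+\ve}$.

By Lemma \ref{l:T}, the remaining part of $\mathcal M$ is
$$
\ll Y^{3+\ve}\sum_{l\leq P,\ (l,\Delta)=1}\Big(\frac{D_1^{1/2}}{(Pll^*)^{1/2}}+P^{13/2}l^3\Big)\ll Y^{3+\ve}\big(D_1^{1/2}P^{-1/2}+P^{11}\big),
$$
since $l/l^*$ is square-full. This establishes Lemma \ref{l:M}.

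\section{Analysis of $\mathcal T$}\label{s:T}

In this section we prove Lemma \ref{l:T}. Let $p\in\mathcal P$ and $1\leq k\leq P$. The substitution
$$
f(t)=p^{-1}g(k+pt)
$$
is a bijection between the integer polynomials $f$ of degree at most $2$ with $p\mid f_2$, and those $g$ with $p\mid g(k)$. It preserves the discriminant, and $g_2=f_2/p$.

Given sequences $B_1,B_2,B_3$, put $\Psi_{p,k}(g)=e(\bx\cdot\n)\prod_iB_i(n_i)$ if $g$ corresponds in this way to some $f_\n$, and $\Psi_{p,k}(g)=0$ otherwise. In the former case
\begin{equation}\label{eq:ni}
n_i=\frac{g(k+pt_i)}{p\kappa_ij_i}.
\end{equation}
Averaging over $k$, we have
\begin{equation}\label{eq:amplify}
\mathcal T=\frac1P\sum_{g\in\mathcal B}F(\fd(g),g_2)\Psi(g),\qquad\Psi=\sum_{p\in\mathcal P}\sum_{k\leq P}z_p\Psi_{p,k},
\end{equation}
when $B_i=A_i$.

For non-zero $g\in\mathcal B$ there are $O(P)$ pairs $(p,k)$ with $p\mid g(k)$. Also, a non-zero $f_2\ll Y$ has $O(1)$ prime factors in $\mathcal P$. Since only terms with $f_2n_1n_2n_3\neq0$ contribute, Cauchy's inequality gives $\mathcal T\ll Y^\ve\|F\|(Y^3/j)^{1/2}$. This suffices if $j>P^2$. We may therefore assume that $j\leq P^2$ and, by symmetry, that $j_3\leq j^{1/3}$. Put
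$$
V=P^3,\qquad C=(VY_3)^{1/2},\qquad H_0=\frac Y{jV},
$$
and note that $H_0\geq V$.

We next decompose the generating functions $\Theta_i(\alpha)=\sum_nA_i(n)e(n\alpha)$. Write $h_i=h_{Y_i}$. Weyl's inequality gives $\Theta_i\ll Y^\ve(Y_ih_i)^{1/2}$, uniformly in $\bz_i$.

Apply Lemma \ref{l:jutila} with $Z=Y_3$, taking as moduli the primes $q\equiv3\bmod4$ in $(C,2C]$. We write the resulting function as
$$
I=\EE_qI_q,\qquad I_q(\alpha)=\frac{Y_3}{q-1}\ \sideset{}{^*}\sum_{b\bmod q}1_{[0,1/Y_3)}(\alpha-b/q),
$$
where $q$ has weight proportional to $q-1$. Thus $I\ll Y^\ve$ and $\|1-I\|_2\ll Y^\ve V^{-1/2}$. For $q\nmid b$ and $0\leq\vartheta<1/Y_3$, Poisson summation and \eqref{eq:gauss} give
\begin{equation}\label{eq:poisson}
\Theta_3(b/q+\vartheta)=\frac{Y_3}q\sum_{\kk\in\ZZ^2}u_{q,\vartheta}(\kk)\,e_q(-\overline{4b}\,|\kk|^2),
\end{equation}
where $u_{q,\vartheta}(\kk)\ll(1+Y_3^{1/2}|\kk/q-\bz_3|)^{-3}$ is independent of $b$. The sum of $|u_{q,\vartheta}(\kk)|$ is $O(V)$, and the terms with $q\mid\kk$ contribute $O(1)$ to it.

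Let $\Theta^{(q)}$ be $I_q$ times the part of \eqref{eq:poisson} with $q\nmid\kk$. In this part $q\nmid|\kk|^2$, because $q\equiv3\bmod4$. Put
$$
\Theta^u=\EE_q\Theta^{(q)},\qquad\Theta^r=\Theta_3-\Theta^u.
$$
Then $\Theta^{(q)}\ll CI_q$ and $\Theta^r\ll|\Theta_3||1-I|+(Y_3/V)^{1/2}I$. Hence
\begin{equation}\label{eq:rest}
\Theta^r\ll Y^\ve(Y_3h_3)^{1/2},\qquad\|\Theta^r\|_1\ll Y^\ve(Y_3/V)^{1/2}.
\end{equation}

For a function in the $i$th position, let $\sharp$ and $\flat$ denote restriction to $\{h_i>H_0\}$ and to its complement. By \eqref{eq:meas}, each of $\Theta_1^\sharp,\Theta_2^\sharp,\Theta^{r\sharp}$ has $L^1$ norm
\begin{equation}\label{eq:sharp}
\ll Y^\ve(Y_i/H_0)^{1/2}.
\end{equation}
As functions of three independent variables,
\begin{equation}\label{eq:five}
\Theta_1\Theta_2\Theta_3=\Theta_1\Theta_2\Theta^u+\Theta_1^\flat\Theta_2\Theta^r+\Theta_1^\sharp\Theta_2^\flat\Theta^r+\Theta_1^\sharp\Theta_2^\sharp\Theta^{r\flat}+\Theta_1^\sharp\Theta_2^\sharp\Theta^{r\sharp}.
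\end{equation}
This splits \eqref{eq:amplify} into five parts, in each of which the $B_i$ are the Fourier coefficients of the three factors. By \eqref{eq:meas}, \eqref{eq:rest}, \eqref{eq:sharp} and the bound $A_i\ll Y^\ve$, we always have
\begin{equation}\label{eq:Bi}
\sum_n|B_i(n)|^2\ll Y^\ve Y_i,\qquad\sup_n|B_i(n)|^2\ll Y^\ve Y_i/V.
\end{equation}

In the last part, $\prod_iB_i(n_i)$ is a superposition of additive characters, of total mass
$$
\ll Y^\ve(Y_1Y_2Y_3/H_0^3)^{1/2}=Y^\ve V^{3/2}j\leq Y^\ve P^{13/2}.
$$
For fixed $p$ and $k$ we return to the variable $f$, whose coefficients are at most $C_2Y$ in size. The condition $g\in\mathcal B$, and the condition that $f$ lies in the lattice of the $f_\n$, are detected by additive characters at a cost $O(\log^3Y)$. This part of $\mathcal T$ is therefore $O(Y^\ve P^{13/2}\mathcal N(F))$.

For each of the other four parts we will show that
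\begin{equation}\label{eq:Psi}
\sum_{g\in\mathcal B}|\Psi(g)|^2\ll\frac{PY^{3+\ve}}j\Big(1+\frac jP\Big)^{1/24}.
\end{equation}
Lemma \ref{l:T} then follows on applying Cauchy's inequality to \eqref{eq:amplify}.

Let $\mathcal S$ be the finite set of $u\in\Delta^{-1}\ZZ$ with $|u|\leq1+2\max|t_i|$. Call $(p,k)$ and $(p',k')$ \emph{linked} if $k+pu=k'+p'u'$ for some $u,u'\in\mathcal S$. If they are linked, and $p\mid g(k)$ and $p'\mid g(k')$, then $p'$ divides the numerator of $g(k+pu)=pf(u)$. So for given $g$ and $(p,k)$ there are $O(1)$ such pairs $(p',k')$, unless $f$ vanishes at a point of $\mathcal S$. There are never more than $O(P)$.

Call $\n$ degenerate if $f_\n$ vanishes at a point of $\mathcal S$ or has $f_2=0$. These $\n$ lie on $O(1)$ planes. By \eqref{eq:Bi}, the sum of $\prod|B_i(n_i)|^2$ over them is $O(Y^{3+\ve}/(jV))$. On expanding the square in \eqref{eq:Psi}, the linked pairs thus contribute
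$$
\ll P\sum_{\n\in\ZZ^3}\big(1+P^21_{\n\text{ degenerate}}\big)\prod_{i=1}^3|B_i(n_i)|^2\ll\frac{PY^{3+\ve}}j.
$$

There are $O(P^4)$ unlinked pairs; fix one of them. The polynomials $g$ that correspond to some $f_\n$ for both $(p,k)$ and $(p',k')$ form a lattice of rank $3$. The six integers given by \eqref{eq:ni} map it onto a lattice $\Lambda\subset\ZZ^6$. The points $k+pt_i$ and $k'+p't_i$ are all distinct, so any three coordinates are linearly independent on $\Lambda$.

Moreover, every $\n\in\Lambda$ with $n_1=n_3=0$ satisfies
\begin{equation}\label{eq:step}
pp'\mid n_2.
\end{equation}
Indeed, in this case $g(x)=g_2(x-k-pt_1)(x-k-pt_3)$. As the pair is unlinked, $p'$ divides neither $k'-k-pt_1$ nor $k'-k-pt_3$. So $p'\mid g(k')$ forces $p'\mid g_2$, and \eqref{eq:step} follows from \eqref{eq:ni}.

We detect the condition $g\in\mathcal B$ by additive characters, as before. The estimate \eqref{eq:Psi} is then a consequence of the following result.

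\begin{lemma}\label{l:six}
For each of the first four terms of \eqref{eq:five}, and every $\bx\in\RR^6$, we have
$$
\mathcal J=\sum_{\n\in\Lambda}e(\bx\cdot\n)\prod_{i=1}^3B_i(n_i)\overline{B_i(n_{i+3})}\ll Y^\ve\,\frac{Y_1Y_2Y_3}{P^3}\Big(1+\frac jP\Big)^{1/24}.
$$
\end{lemma}

\begin{proof}
The character and the complex conjugates merely translate or reflect the generating functions. This affects none of the estimates below, and we suppress them. We put $B_{i+3}=B_i$ and $Y_{i+3}=Y_i$. All integrals over closed subgroups of tori are taken with Haar probability measure.

Consider first the second, third and fourth terms of \eqref{eq:five}. Here every factor is $O(Y^\ve(Y_ih_i)^{1/2})$. One factor has $L^1$ norm $O(Y^\ve(Y_i/V)^{1/2})$, and a different one is supported on $\{h_i\leq H_0\}$.

By Parseval's identity, $\mathcal J$ is the integral of the product of the six generating functions over the annihilator $\Lambda^\perp\subset\TT^6$. Divide the $i$th function by $Y_i^{1/2}$. Renumber so that the two functions of small $L^1$ norm come last, and call their absolute values $\varrho_5,\varrho_6$. Thus $\|\varrho_i\|_1\ll Y^\ve V^{-1/2}$ and $\|\varrho_i\|_2\ll Y^\ve$. Restrict the heights of the other four variables to dyadic ranges $[H_i,2H_i)$, numbered so that $H_1\geq\dots\geq H_4$. Then $H_3,H_4\leq H_0$.

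Fix a Schwartz function $\psi\geq1_{[-1,1]}$ whose Fourier transform is supported in $[-1,1]$. The set where the $i$th height is at least $H_i$ is majorised by
$$
\nu_i(\alpha)=\sum_{q\leq(Y_i/H_i)^{1/2}}\ \sum_{b\in\ZZ}\psi\big((Y_iH_i)^{1/2}(q\alpha-b)\big).
$$
We have $\widehat\nu_i(0)\ll H_i^{-1}$. For $n\neq0$ only divisors $q$ of $n$ contribute to $\widehat\nu_i(n)$, which vanishes for $|n|>Y_i$. So $\widehat\nu_i(n)\ll Y^\ve(Y_iH_i)^{-1/2}$, where $Y_i\geq Y/j$.

The vectors of $\Lambda$ with $n_3=n_4=0$ are the multiples of a single vector, whose other four entries are non-zero. Expanding in Fourier series, we find that
$$
\int_{\Lambda^\perp}\nu_1\nu_2\varrho_5\varrho_6\ll\frac{\|\varrho_5\|_1\|\varrho_6\|_1}{H_1H_2}+\frac{jY^{-1+\ve}\|\varrho_5\|_2\|\varrho_6\|_2}{(H_1H_2)^{1/2}}.
$$
Multiplying by $(H_1H_2H_3H_4)^{1/2}$ and summing over the dyadic ranges gives
$$
\mathcal J\ll Y^\ve Y_1Y_2Y_3\Big(\frac1V+\frac{jH_0}Y\Big)\ll Y^\ve\frac{Y_1Y_2Y_3}{P^3}.
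$$

We turn to the first term of \eqref{eq:five}, restoring the original numbering. Now $B_1=A_1$ and $B_2=A_2$. Also $B_6=\EE_qB^{(q)}$, where $B^{(q)}$ has generating function $\Theta^{(q)}$. For a sequence $B$ with generating function $\Theta$, put
$$
\mathcal A(\eta,m)=\sum_nB(n+m)\overline{B(n)}e(n\eta)=\int_\TT\Theta(\alpha)\overline{\Theta(\alpha-\eta)}e(-m\alpha)\dd\alpha.
$$
Let $\mathcal A_2,\mathcal A_4,\mathcal A_5$ be formed from $B_2,B_4,B_5$, and $\mathcal A_6$ from $B^{(q)}$.

Let $\mathbf v$ generate the vectors of $\Lambda$ with $n_1=n_3=0$. Its other entries are non-zero, and $|v_2|>P^2$ by \eqref{eq:step}. Let $\mathcal H\subset\TT^4$ be the annihilator of the projection of $\Lambda$ to the coordinates $2,4,5,6$. Each coordinate is uniformly distributed on $\mathcal H$. Cauchy's inequality in $q,n_1,n_3$ gives
\begin{equation}\label{eq:CS}
|\mathcal J|^2\ll Y^\ve Y_1Y_3\ \EE_q\int_{\mathcal H}\sum_{m\in\ZZ}\ \prod_{i\in\{2,4,5,6\}}\mathcal A_i(\eta_i,mv_i)\dd\boldsymbol\eta.
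\end{equation}

Suppose that $\|\eta_6\|>1/Y_3$. Then $\mathcal A_6(\eta_6,\cdot)$ vanishes unless $\eta_6$ is within $1/Y_3$ of a fraction $s/q$ with $q\nmid s$. By the spacing of these fractions, this happens for $O(V)$ primes $q$. For such a prime, inserting \eqref{eq:poisson} produces the sums
$$
\sum_{b\not\equiv0,s\bmod q}e_q\big(\mu\overline b-\mu'\overline{(b-s)}-mv_6b\big),\qquad q\nmid\mu\mu'.
$$
They are $O(q^{1/2})$ by Weil's bound. Therefore
$$
\mathcal A_6\ll(Y_3/C)^2\cdot Y_3^{-1}\cdot C^2\cdot C^{1/2}=Y_3C^{1/2},
$$
and so $\EE_q|\mathcal A_6|\ll Y^\ve Y_3VC^{-1/2}$.

Since $A_i\ll Y^\ve$, we have $\mathcal A_4\ll Y^\ve Y_1$. By Cauchy's inequality and Parseval's identity, $\int_{\mathcal H}|\mathcal A_2\mathcal A_5|\ll Y^\ve Y_2$ for each $m$. Finally, $\mathcal A_2$ vanishes for all but $O(Y_2/P^2)$ values of $m$. This range of $\eta_6$ thus contributes
$$
\ll Y^\ve(Y_1Y_2Y_3)^2\,VC^{-1/2}P^{-2}
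$$
to \eqref{eq:CS}.

The range $\|\eta_6\|\leq1/Y_3$ has measure $2/Y_3$. Here we write the sum over $m$ as the integral of $\prod_i\Theta_i(\alpha_i)\overline{\Theta_i(\alpha_i-\eta_i)}$ over the subgroup $\sum_iv_i\alpha_i=0$ of $\TT^4$, where $\Theta_4=\Theta_1$, $\Theta_5=\Theta_2$ and $\Theta_6=\Theta^{(q)}$. On this subgroup $\alpha_2,\alpha_4,\alpha_5$ are independent and uniformly distributed. Furthermore
$$
\EE_q|\Theta^{(q)}|^2\ll C^2(Y_3/C)\,I\ll Y^\ve Y_3C
$$
pointwise. After averaging over $q$, the sum over $m$ is therefore $O(Y^\ve Y_3CY_1Y_2^2)$. This range contributes $O(Y^\ve(Y_1Y_2Y_3)^2V/C)$ to \eqref{eq:CS}.

Since $Y_3\geq P^{76/3}j^{-1/3}$ and $j\leq P^2$, we have
$$
VC^{-1/2}P^{-2}=P^{1/4}Y_3^{-1/4}\leq P^{-6}(j/P)^{1/12},\qquad V/C=P^{3/2}Y_3^{-1/2}\leq P^{-6}.
$$
The lemma follows on taking square roots.
\end{proof}

This proves \eqref{eq:Psi}, and with it Lemma \ref{l:T}, Lemma \ref{l:M} and Theorem \ref{t:main}.

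\end{document}
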